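\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
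\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A local law for the separable covariance mixture model\\
with the sharp power of the number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\bm Y=\sum_{r=1}^R A_r\bm XB_r$ be a $(d\times n)$-data-matrix from the separable covariance mixture model. Normalized traces of the resolvents of $\frac1n\bm Y\bm Y^*$ and $\frac1n\bm Y^*\bm Y$ against bounded test-matrices are shown to differ from their deterministic equivalents by
\[
\mathcal O\Big(\frac{R^2\log n}{n\Im(z)}\Big)
\]
at every $z\in\C^+$, with exponential tails (see Theorem~\ref{Thm_Local}). The empirical spectral distribution is within $\mathcal O(R^2\log(n)/n)$ of its deterministic equivalent in Kolmogorov distance (see Theorem~\ref{Thm_Kol}). The constants depend only on a fourth moment of $\bm X$. Nothing is assumed about $d$, $n$, $R$ or the matrices $A_r$ and $B_r$. In the setting of \cite{Dei}, where the error $\mathcal O(n^{\varepsilon-1/2})$ was obtained, the new error is $\mathcal O(1/n)$. Neither the exponent of $R$ nor the number of moments can be lowered (see Proposition~\ref{Prop_Sharp}).
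\end{abstract}

\section{Introduction}
Deitmar \cite{Dei} proposed to model a $(d\times n)$-data-matrix as
\begin{equation}\label{Eq_Model}
\bm Y=\sum_{r=1}^R A_r\bm XB_r\ ,
\end{equation}
with one noise matrix $\bm X$ and deterministic coefficients $A_r\in\C^{d\times d}$ and $B_r\in\C^{n\times n}$. The case $R=1$ is the separable covariance model. If the $B_r$ are powers of the shift matrix, the columns of $\bm Y$ form a moving average of order $R-1$. Spectral results for sums of several such components have typically required commuting coefficients (cf.\ \cite{LAP,HP}).

Theorem 2.4 of \cite{Dei} does without commutativity. For $z$ in a fixed compact subset of $\C^+$, it approximates normalized traces of the resolvents up to an error $\mathcal O(Rn^{\varepsilon-1/2})$. It assumes
\begin{itemize}[itemsep=0pt]
\item independent entries of $\bm X$ with bounded sixth moments, and a bound on $d/n$,
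\item an upper bound on $\sum_r\|A_r\|^2$ and $\sum_r\|B_r\|^2$,
\item a lower bound on the eigenvalues of $\sum_rA_rA_r^*$, $\sum_rB_r^*B_r$ and the Gram matrices $(\frac1n\tr(A_rA_s^*))_{r,s}$ and $(\frac1n\tr(B_s^*B_r))_{r,s}$.
\end{itemize}
The last two conditions keep $R$ bounded, as one sees from the trace of the second Gram matrix.

The present paper retains only a fourth moment condition on the columns of $\bm X$ and proves the approximation on the whole upper half-plane, with error $\mathcal O(R^2\log(n)/(n\Im(z)))$. The number of components may grow with $n$. The deterministic equivalent describes the spectrum for \emph{all} coefficients as long as $R=o(\sqrt{n/\log n})$, and it can fail for $R=2\sqrt n$.

The proof follows the imaginary part of a log-determinant while the columns of $\bm X$ are revealed one at a time. Its three parts are stated in Section~\ref{Section_Supporting}:
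\begin{itemize}[itemsep=0pt]
\item a stability estimate that holds once a small margin is added to the spectral parameter (Theorem~\ref{Thm_Stab}),
\item a bound on the effect of revealing one column (Theorem~\ref{Thm_Step}),
\item a variational rule that maintains the margin at a total cost of $\mathcal O(R^2\log n)$ eigenvalues (Theorem~\ref{Thm_Phase}).
\end{itemize}

\subsection{Model and notation}
For $\bm Y$ as in \eqref{Eq_Model} and $z\in\C^+$, put
\[
\bm S=\tfrac1n\bm Y\bm Y^*,\quad \tilde{\bm S}=\tfrac1n\bm Y^*\bm Y,\quad
\bm R(z)=(\bm S-z\Id_d)^{-1},\quad \tilde{\bm R}(z)=(\tilde{\bm S}-z\Id_n)^{-1}.
\]
Let $\hat{\ul\nu}$ be the empirical eigenvalue distribution of $\tilde{\bm S}$, and define $(R\times R)$-matrices by
\[
\hat\delta^{(A)}_{r,s}(z)=\tfrac1n\tr\big(A_rA_s^*\bm R(z)\big)\ ,\qquad
\hat\delta^{(B)}_{r,s}(z)=\tfrac1n\tr\big(B_s^*B_r\tilde{\bm R}(z)\big)\ .
\]
The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, traces are not normalized, and $[n]=\{1,\dots,n\}$. For square matrices, $\Im T=(T-T^*)/(2\ii)$, and $\preceq$ is the semi-definite order. The root $\sqrt z$ lies in the first quadrant. The Kolmogorov distance is $d_K(\nu,\nu')=\sup_x|(\nu-\nu')((-\infty,x])|$. The letters $C$ and $\cC$ denote universal constants, and $C$ may change from line to line.

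\subsection{Deterministic equivalents}
The deterministic equivalents are those of \cite{Dei}. In the following form they exist for all coefficients. The proof is in Section~\ref{Section_DetEquiv}.

\begin{theorem}[Deterministic equivalents]\label{Thm_DetEquiv}
Let $A_1,\dots,A_R$ and $B_1,\dots,B_R$ be arbitrary.
\begin{itemize}
\item[a)] For each $z\in\C^+$, exactly one pair of matrices $\Pi(z),\tilde\Pi(z)$ satisfies $\Im(\sqrt z\,\Pi)\succ0$, $\Im(\sqrt z\,\tilde\Pi)\succ0$ and
\begin{equation}\label{Eq_Dual}
\Pi=-\frac1z\Big(\Id_d+\sum_{r,s}\delta^{(B)}_{r,s}A_rA_s^*\Big)^{-1},\qquad
\tilde\Pi=-\frac1z\Big(\Id_n+\sum_{r,s}\delta^{(A)}_{r,s}B_s^*B_r\Big)^{-1},
\end{equation}
where $\delta^{(A)}_{r,s}=\frac1n\tr(A_rA_s^*\Pi)$ and $\delta^{(B)}_{r,s}=\frac1n\tr(B_s^*B_r\tilde\Pi)$.
\item[b)] The function $\frac1n\tr\tilde\Pi$ is the Stieltjes transform of a probability measure $\ul\nu$ on $[0,\infty)$.
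\item[c)] Under the hypotheses of Theorem 1.1 in \cite{Dei}, the objects $\delta^{(A)}$, $\delta^{(B)}$ and $\ul\nu$ agree with the ones defined there.
\end{itemize}
\end{theorem}

\subsection{The matrix Dyson equation}
After Hermitization, \eqref{Eq_Dual} is a matrix Dyson equation. Inside the spectrum, the local laws of \cite{AEK,EKS} for this equation need decaying correlations and a lower bound on the self-energy. Those of \cite{AEKN,EKN} for Kronecker matrices and polynomials need a bounded solution and a bounded inverse of the stability operator. None of these properties holds for \eqref{Eq_Model} in general. For $R=1$ and $B_1=\Id_n$, optimal local laws on regular spectral domains are proved in \cite{KY} and, for columns with dependent coordinates, in \cite{FMPW,MM}. Kolmogorov rates of order $1/n$ up to logarithms for the Marchenko--Pastur law are given in \cite{GT}.

The results of \cite{BBH,BH} allow arbitrary covariance structures. Their errors contain high powers of $1/\Im(z)$ and do not reach the scale of the eigenvalue spacing. Under the norm bounds of \cite{Dei} they do not depend on $R$, so for fixed $z$ and large $R$ they can be smaller than the errors below.

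Several ideas used here come from earlier work. Column-wise martingales are standard for sample covariance matrices \cite{BS}. Letting the spectral parameter absorb the randomness that has not yet been revealed is a discrete form of the method of characteristics (cf.\ \cite{SW,MM}). The weighted Cauchy--Schwarz argument for stability is related to those in \cite{AEK,Dei}. A variational description of free log-determinants appears in \cite{MS}, and the use of a moving barrier is in the spirit of \cite{BSS}.

\section{Main results}

\begin{assumption}[Noise matrix]\label{Assumption}\
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The columns $\bm x_1,\dots,\bm x_n\in\C^d$ of $\bm X$ are independent, with $\E[\bm x_j]=0$ and $\E[\bm x_j\bm x_j^*]=\Id_d$.
\item\label{A2} For some $\mu\ge1$, all $j\le n$ and all $T\in\C^{d\times d}$, one has
$\E\big[|\bm x_j^*T\bm x_j-\tr T|^2\big]\le\mu\|T\|_F^2$.
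\end{enumerate}
\end{assumption}

\begin{remark}[Discussion of assumptions]
If the entries of $\bm X$ are independent and $\E[|\bm X_{i,j}|^4]\le C_4$, then expanding the square gives \ref{A2} with $\mu=\max(2,C_4)$. The entries within a column need not be independent: \ref{A2} is a second moment version of the condition in \cite{FMPW,MM}. The coefficients may be singular, linearly dependent and of any size.
\end{remark}

\begin{definition}[Spectral domain and error]
Put $\bD(\eta,\kappa)=\{z:\Im(z)\ge\eta,\ |z|\le\kappa\}$ for $0<\eta\le\kappa$. With $\sigma^4=\|\sum_rA_rA_r^*\|\,\|\sum_rB_r^*B_r\|$ and $t\ge0$, define
\[
\ell(z)=\log\Big(2+\min\Big\{n,\frac{\sigma^4|z|}{\Im(z)^2}\Big\}\Big)\ ,\qquad
\varepsilon_t(z)=\frac{\mu R^2\ell(z)+Rt}{n\Im(z)}\ .
\]
\end{definition}

\begin{theorem}[Local law]\label{Thm_Local}
Suppose \ref{A1} and \ref{A2} hold. Let $t\ge0$, and let $M\in\C^{d\times d}$ and $\tilde M\in\C^{n\times n}$ be deterministic with $\|M\|,\|\tilde M\|\le1$. There is a universal constant $\cC$ with the following properties.
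\begin{itemize}
\item[a)] For every $z\in\C^+$, with probability at least $1-e^{-t}$,
\begin{equation}\label{Eq_Local}
\Big|\frac1n\tr\big(M(\bm R(z)-\Pi(z))\big)\Big|+\Big|\frac1n\tr\big(\tilde M(\tilde{\bm R}(z)-\tilde\Pi(z))\big)\Big|\le\cC\,\varepsilon_t(z)\ .
\end{equation}
\item[b)] Let $0<\eta\le\kappa$ and $t'=t+\log(\kappa/\eta)$. With probability at least $1-e^{-t}$, all $z\in\bD(\eta,\kappa)$ satisfy \eqref{Eq_Local} with $t'$ in place of $t$, as well as
\[
\|\hat\delta^{(A)}(z)-\delta^{(A)}(z)\|\le\cC\varepsilon_{t'}(z)\sum_r\|A_r\|^2,\qquad
\|\hat\delta^{(B)}(z)-\delta^{(B)}(z)\|\le\cC\varepsilon_{t'}(z)\sum_r\|B_r\|^2.
\]
\end{itemize}
\end{theorem}

In the setting of \cite{Dei}, the quantities $\mu$, $R$ and $\ell(z)$ are bounded, and the error is $\mathcal O((1+t)/n)$. The choice $t=n^\varepsilon$ gives the error $\mathcal O(n^{\varepsilon-1})$ with failure probability $e^{-n^\varepsilon}$. This is the square of the error in Theorem 2.4 of \cite{Dei}.

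\begin{theorem}[Kolmogorov distance]\label{Thm_Kol}
Suppose \ref{A1} and \ref{A2} hold. There is a universal constant $\cC$ such that for all $t\ge0$
\[
\bP\Big(d_K(\hat{\ul\nu},\ul\nu)\le\cC\,\frac{\mu R^2\log(2n)+Rt}{n}\Big)\ge1-e^{-t}\ .
\]
\end{theorem}

Taking $t=2\log n$ and applying the Borel--Cantelli lemma gives the asymptotic version.

\begin{corollary}[Asymptotic law]
Along any sequence of models that satisfy \ref{A1} and \ref{A2} with $\mu R^2\log(n)/n\to0$, one has $d_K(\hat{\ul\nu},\ul\nu)\to0$ almost surely.
\end{corollary}

For bounded $\mu$, this covers moving averages of order $o(\sqrt{n/\log n})$ with arbitrary coefficient matrices, which need be neither commuting nor summable.

\begin{proposition}[Sharpness]\label{Prop_Sharp}\
\begin{itemize}
\item[a)] Let $k\in\N$, $R=4k$ and $d=n\ge R^2/4$. There are coefficients such that every realization of $\bm X$ satisfies
\[
d_K(\hat{\ul\nu},\ul\nu)\ge\frac{R^2}{16n}\qquad\text{and}\qquad
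\lim_{\eta\searrow0}\eta\,\Big|\frac1n\tr\big(\tilde{\bm R}(\ii\eta)-\tilde\Pi(\ii\eta)\big)\Big|\ge\frac{R^2}{16n}\ .
\]
\item[b)] Let $R=1$, $d=n$ and $A_1=B_1=\Id_n$. Let the entries of $\bm X$ be iid with a fixed law that is centered, has variance one and satisfies $\bP(|\bm X_{1,1}|>s)\ge cs^{-p}$ for large $s$, where $c>0$ and $p\in(2,4)$. For every $\gamma\in(0,1-p/4)$, one has $\bP(d_K(\hat{\ul\nu},\ul\nu)\ge\lfloor n^\gamma\rfloor/n)\to1$.
\end{itemize}
\end{proposition}

\begin{remark}[What is and is not optimal]
By part (a), no smaller power of $R$ is possible in Theorems~\ref{Thm_Local} and~\ref{Thm_Kol}. By part (b), Theorem~\ref{Thm_Kol} fails if four moments are replaced by any smaller number. The order $1/n$ at fixed $z$ is that of the central limit theorem in \cite{BS}. The order $\log(n)/n$ in Theorem~\ref{Thm_Kol} is that of the Laguerre unitary ensemble (see \cite{LY}, and \cite{CFLW} for the Gaussian unitary ensemble).

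Two questions are not settled here. One is whether the product $R^2\log n$ can be replaced by $R^2+R\log n$. The other is whether $\ell(z)$ can be omitted in \eqref{Eq_Local} for a single $z$ near the real axis.
\end{remark}

\section{Supporting theorems}\label{Section_Supporting}
The proofs take place in a Hermitian model with a matrix-valued spectral parameter.

\begin{definition}[Hermitian model]\label{Def_Herm}
Let $U_1,\dots,U_d,V_1,\dots,V_n\in\C^{N\times R}$ be arbitrary. For $x\in\C^d$, put
\[
K_j(x)=\sum_{i=1}^d\big(x_iU_iV_j^*+\overline{x_i}\,V_jU_i^*\big)\qquad\text{and}\qquad \bm H=\sum_{j=1}^nK_j(\bm x_j)\ .
\]
For $J\subset[n]$, $a\in\C^{R\times R}$ and $T\in\C^{N\times N}$, put
\[
\cU(a)=\sum_{i=1}^dU_iaU_i^*,\quad \cU'(T)=\sum_{i=1}^dU_i^*TU_i,\quad
\cV_J(a)=\sum_{j\in J}V_jaV_j^*,\quad \cV_J'(T)=\sum_{j\in J}V_j^*TV_j\ .
\]
The index $J$ is dropped when $J=[n]$. Let $\bH=\{W\in\C^{N\times N}:\Im W\succ0\}$. For $W\in\bH$, put $\|T\|_W=\|(\Im W)^{-1/2}T(\Im W)^{-1/2}\|$ and $\log\det W=\tr\log W$, with the principal branch.
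\end{definition}

The following result of \cite{HRS} is used. If $\mathcal S$ is a linear map on $\C^{N\times N}$ that preserves positive semi-definiteness and $Z\in\bH$, then $-G^{-1}=Z+\mathcal S[G]$ has exactly one solution $G\in\bH$, and it is the limit of the iteration $G\mapsto-(Z+\mathcal S[G])^{-1}$. The iterates are holomorphic in $Z$ and bounded by $\|(\Im Z)^{-1}\|$, so the same is true of the solution. Let $G_J(Z)\in\bH$ be the solution of
\begin{equation}\label{Eq_MDE}
-G^{-1}=Z+\cU(\cV_J'(G))+\cV_J(\cU'(G))\ ,
\end{equation}
and define the deterministic equivalent of the log-determinant by
\[
\Phi_J(Z)=\log\det(-G^{-1})+\tr\big(\cV_J'(G)\,\cU'(G)\big)\ ,\qquad G=G_J(Z)\ .
\]
When $\Phi_J$ is differentiated, the terms containing derivatives of $\cU'(G)$ and $\cV_J'(G)$ cancel. Thus
\begin{equation}\label{Eq_DPhi}
D\Phi_J(Z)[T]=-\tr\big(TG_J(Z)\big)\ ,\qquad\text{and}\qquad \Phi_\emptyset(Z)=\log\det Z\ .
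\end{equation}

The number $\Phi_J(Z)$ is the critical value of a function of $2R^2$ variables. Fix $J$, positive definite $\alpha,\beta\in\C^{R\times R}$ and $Z$ with
\begin{equation}\label{Eq_Room}
\Im Z\succ\cU(\alpha)+\cV_J(\beta)\ .
\end{equation}
On the set of pairs $\omega=(a,b)$ with $y_a\coloneqq\alpha+\Im a\succ0$ and $y_b\coloneqq\beta+\Im b\succ0$, define
\[
W(\omega)=Z+\cU(a)+\cV_J(b)\in\bH\ ,\qquad \Psi(\omega)=\log\det W(\omega)+\tr(ab)\ .
\]
With $\Gamma=-W(\omega)^{-1}$ and $\xi=(\xi^a,\xi^b)$, one has
\begin{equation}\label{Eq_DPsi}
D\Psi(\omega)[\xi]=\tr(\xi^ar^a)+\tr(\xi^br^b)\ ,\qquad r^a=b-\cU'(\Gamma)\ ,\quad r^b=a-\cV_J'(\Gamma)\ .
\end{equation}
At a critical point, $\Gamma$ solves \eqref{Eq_MDE}, and so $\Psi(\omega)=\Phi_J(Z)$. Directions are measured by
\[
\|\xi\|_\omega^2=\|y_a^{-1/2}\xi^ay_a^{-1/2}\|_F^2+\|y_b^{-1/2}\xi^by_b^{-1/2}\|_F^2\ .
\]
The dual norm of the form \eqref{Eq_DPsi} is $\|D\Psi(\omega)\|_\omega^*=(\|y_a^{1/2}r^ay_a^{1/2}\|_F^2+\|y_b^{1/2}r^by_b^{1/2}\|_F^2)^{1/2}$.

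\begin{theorem}[Stability of the critical value]\label{Thm_Stab}
Assume \eqref{Eq_Room} and let $L>0$. If $y_b\succeq L\alpha^{-1}$ at $\omega_0$ and $\rho\coloneqq\|D\Psi(\omega_0)\|^*_{\omega_0}\le L/100$, then
\[
|\Phi_J(Z)-\Psi(\omega_0)|\le5\rho^2/L\ .
\]
\end{theorem}

An inequality of the form $y_b\succeq L\alpha^{-1}$ is called a \emph{margin}. With a margin of order $R$, one column can be moved from the deterministic equivalent into the random matrix.

\begin{theorem}[Revealing one column]\label{Thm_Step}
Suppose \ref{A1} and \ref{A2} hold. Let $J\ne\emptyset$, assume \eqref{Eq_Room}, and assume $\beta+\Im\cU'(G_J(Z))\succeq3200R\,\alpha^{-1}$. For $j\in J$, put
\[
\Delta_j=\Im\Phi_{J\setminus\{j\}}\big(Z-K_j(\bm x_j)\big)-\Im\Phi_J(Z)\ .
\]
Then $|\Delta_j|\le CR$ and
\[
\frac1{|J|}\sum_{j\in J}\Big(|\E[\Delta_j]|+\frac{\E[\Delta_j^2]}R\Big)\le C\mu R\min\Big\{\frac R{|J|},\tr(\alpha^{-1}\beta^{-1})\Big\}\ .
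\]
\end{theorem}

The last supporting theorem has no margin hypothesis. Both main theorems follow from it.

\begin{theorem}[Phase of the determinant]\label{Thm_Phase}
Suppose \ref{A1} and \ref{A2} hold. For $Z\in\bH$, let $\eta$ be the smallest eigenvalue of $\Im Z$ and put
\[
\ell_Z=\log\Big(2+\min\Big\{n,\frac{n\|\cU(\Id_R)\|\,\|\cV(\Id_R)\|}{\eta^2}\Big\}\Big)\ .
\]
There is a universal constant $\cC$ such that
\[
\E\Big[\exp\Big(\frac{|\Im\log\det(Z-\bm H)-\Im\Phi(Z)|}{\cC R}\Big)\Big]\le\exp(\mu R\,\ell_Z)\ .
\]
\end{theorem}

\section{Proof of Theorem~\ref{Thm_Stab}}
Three lemmas are needed. All lemmas are proved in Section~\ref{Section_Lemmas}. Given $y\succ0$, define for $m\in\C^{R\times R}$
\[
|m|_+=\|y^{1/2}my^{-1/2}\|_F\ ,\qquad |m|_-=\|y^{-1/2}my^{1/2}\|_F\ ,\qquad |m|=\|m\|_F\ .
\]
Each of these norms is sub-multiplicative. In each of them, $|\tr(mm')|$ is at most the product of the norms, and by Schur's inequality the squared norm is at least $\sum_i|\lambda_i(m)|^2$. The Cauchy--Schwarz inequality in an eigenbasis of $y$ gives $|m|^2\le|m|_+|m|_-$.

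\begin{lemma}[Ward inequalities]\label{Lemma_Ward}
Let $W\in\bH$, $E_k\in\C^{N\times R}$ and $y_k\succ0$ satisfy $\Im W\succeq\sum_kE_ky_kE_k^*$. Put $\Gamma_{kl}=-E_k^*W^{-1}E_l$.
\begin{itemize}
\item[a)] One has $\|y_k^{1/2}\Gamma_{kk}y_k^{1/2}\|\le1$, and $\|\sum_kE_k\xi_kE_k^*\|_W\le\max_k\|y_k^{-1/2}\xi_ky_k^{-1/2}\|$ for all $\xi_k$.
\item[b)] If all $y_k$ equal $y$, then every $m\in\C^{R\times R}$ satisfies
\[
\sum_k|\Gamma_{kl}m|_+^2\le\tr\big(y^{-1}m^*\Im(\Gamma_{ll})m\big)\ ,\qquad
\sum_l|m\Gamma_{kl}|_-^2\le\tr\big(y^{-1}m\Im(\Gamma_{kk})m^*\big)\ .
\]
\end{itemize}
\end{lemma}

\begin{lemma}[Balancing]\label{Lemma_Balance}
For invertible $c\in\C^{R\times R}$, replace $U_i$ by $U_ic$ and $V_j$ by $V_jc^{-*}$. Replace $m$ by $c^{-1}mc^{-*}$ for $m\in\{a,\alpha,\xi^a\}$ and by $c^*mc$ for $m\in\{b,\beta,\xi^b\}$. This preserves $K_j$, $G_J$, $\Phi_J$, $\Psi$, $\|\xi\|_\omega$ and all margins. For a suitable $c$, the matrices $y_a$ and $y_b$ become the same diagonal matrix.
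\end{lemma}

\begin{lemma}[Lower bound for the Hessian]\label{Lemma_Hess}
Assume \eqref{Eq_Room}. Suppose that $\Gamma=-W(\omega)^{-1}$ satisfies
\[
\Im\cU'(\Gamma)\preceq y_b+\epsilon y_a^{-1}\qquad\text{and}\qquad \Im\cV_J'(\Gamma)\preceq y_a-L'y_b^{-1}
\]
with $0\le\epsilon<L'$. Then $\|D^2\Psi(\omega)[\xi,\cdot\,]\|_\omega^*\ge\frac12(L'-\epsilon)\|\xi\|_\omega$ for all $\xi$.
\end{lemma}

To prove the theorem, $\omega_0$ is connected to a critical point by a path.
\begin{itemize}
\item[i)] \textit{The Hessian near $\omega_0$}:\\
Let $\mathcal B=\{\omega:\|\omega-\omega_0\|_{\omega_0}\le\frac14\}$. On $\mathcal B$, the matrices $y_a$ and $y_b$ lie between $\frac34$ and $\frac54$ times their values at $\omega_0$. Hence $\|\xi\|_{\omega_0}\le\frac54\|\xi\|_\omega$ and $\alpha\succeq\frac34Ly_b^{-1}$ on $\mathcal B$.

Suppose that $\omega\in\mathcal B$ satisfies $D\Psi(\omega)=sD\Psi(\omega_0)$ for some $s\in[0,1]$. Then $\|D\Psi(\omega)\|_\omega^*\le\epsilon\coloneqq\frac54\rho\le L/80$, so $\pm\Im r^a\preceq\epsilon y_a^{-1}$ and $\pm\Im r^b\preceq\epsilon y_b^{-1}$. By \eqref{Eq_DPsi}, Lemma~\ref{Lemma_Hess} applies with $L'=\frac34L-\epsilon$. It gives $\|D^2\Psi(\omega)[\xi,\cdot\,]\|_\omega^*\ge0.36L\|\xi\|_\omega$.

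\item[ii)] \textit{The path}:\\
Solve $D^2\Psi(\omega_t)[\dot\omega_t,\cdot\,]=-D\Psi(\omega_0)$, starting from $\omega_0$. Along the solution, $D\Psi(\omega_t)=(1-t)D\Psi(\omega_0)$. By (i), as long as $t\le1$ and $\omega_t\in\mathcal B$, the Hessian is invertible and
\[
\|\dot\omega_t\|_{\omega_0}\le\Big(\frac54\Big)^2\frac{\rho}{0.36L}\le\frac{5\rho}L\le\frac1{20}\ .
\]
The solution therefore stays in $\mathcal B$ and exists up to $t=1$. The point $\omega_1$ is critical, so
\[
|\Phi_J(Z)-\Psi(\omega_0)|\le\int_0^1(1-t)\,\big|D\Psi(\omega_0)[\dot\omega_t]\big|\,dt\le\frac{5\rho^2}L\ .\tag*{\qed}
\]
\end{itemize}

\section{Proof of Theorem~\ref{Thm_Step}}

\begin{lemma}[Harnack and Schwarz]\label{Lemma_Holo}
Let $W\in\bH$ and $\|T\|_W\le1$. Then $\Im(W+\zeta T)\succeq(1-|\zeta|)\Im W$ for $\zeta\in\C$, and the following holds.
\begin{itemize}
\item[a)] If $F$ is holomorphic on $\bH$ and matrix-valued with $\Im F\succeq0$, then $\frac13\Im F(W)\preceq\Im F(W+\zeta T)\preceq3\Im F(W)$ for $|\zeta|\le\frac12$. If $F$ is scalar, then also $|DF(W)[T]|\le2\Im F(W)$.
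\item[b)] If $f:\bH\to\C$ is holomorphic, then
\[
Df(W)[T]=\frac{4\ii}{2\pi}\int_0^{2\pi}e^{-\ii\theta}\,\Im f\big(W+\tfrac12e^{\ii\theta}T\big)\,d\theta\ .
\]
\end{itemize}
\end{lemma}

The probabilistic input is an estimate for the model that consists of the column $j$ alone. Put
\[
h(W)=\log\det\big(W-K_j(\bm x_j)\big)-\Phi_{\{j\}}(W)\ .
\]

\begin{proposition}[A single column]\label{Prop_Single}
Suppose \ref{A1} and \ref{A2} hold. Let $W\in\bH$ and $\alpha,\beta\succ0$ satisfy $\Im W\succeq\cU(\alpha)+V_j\beta V_j^*$. Put $G=G_{\{j\}}(W)$, $p=V_j^*GV_j$, $b=\cU'(G)$ and $w=\tr(\alpha^{-1}\Im p)$. If $\beta+\Im b\succeq2R\alpha^{-1}$, then
\[
|\Im h(W)|\le8R\qquad\text{and}\qquad \big|\E[\Im h(W)]\big|+\E\big[(\Im h(W))^2\big]\le C\mu Rw\ .
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{Prop_Single}}
Write $x=\bm x_j$ and $V=V_j$. By Lemma~\ref{Lemma_Balance}, assume that $\alpha=\beta+\Im b\eqqcolon y$. Then $y^2\succeq2R\Id_R$.
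\begin{itemize}
\item[i)] \textit{Ward inequalities}:\\
For $s\in[0,1]$, put $W_s=W+VbV^*+s\,\cU(p)$. Then $W_1=-G^{-1}$ and $\Im W_s\succeq\cU(y)+VyV^*$. Lemma~\ref{Lemma_Ward}(a) gives $\|y^{-1/2}py^{-1/2}\|\le\|y^{-1}\|^2\le\frac1{2R}$. Hence $w\le\frac12$ and $\|W_s-W_1\|_{W_1}\le\frac12$. By Lemma~\ref{Lemma_Holo}(a), it follows that $\Im(-W_s^{-1})\preceq3\Im G$.

Let $E_0=V$, $E_i=U_i$ and $\Gamma^s_{kl}=-E_k^*W_s^{-1}E_l$. Below, $k$ runs over $\{0,\dots,d\}$, and $i,i'$ run over $[d]$. Since $\Im b\preceq y$, Lemma~\ref{Lemma_Ward}(b) yields
\begin{equation}\label{Eq_Ward}
\begin{aligned}
&\sum_k|\Gamma^s_{k0}|_+^2\le3w\ ,&&\sum_{k,i}|\Gamma^s_{ki}m|_+^2\le3|m|_+^2\ ,\\
&\sum_k|\Gamma^s_{0k}|_-^2\le3w\ ,&&\sum_{k,i}|m\Gamma^s_{ik}|_-^2\le3|m|_-^2\ .
\end{aligned}
\end{equation}
For $m=\Id_R$, the bounds on the right equal $3R$. For $s=1$, the factors $3$ may be omitted, so $|p|_\pm^2\le w$.

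\item[ii)] \textit{Removing $\cU(p)$}:\\
The matrix $b_s=\sum_i\Gamma^s_{ii}$ satisfies $b_1=b$ and $\dot b_s=\sum_{i,i'}\Gamma^s_{ii'}p\,\Gamma^s_{i'i}$. The Cauchy--Schwarz inequality and \eqref{Eq_Ward} give
\begin{equation}\label{Eq_bs}
|b_s-b|_\pm\le3\sqrt{Rw}\ .
\end{equation}
Since $\frac d{ds}\log\det W_s=-\tr(pb_s)$ and $\Phi_{\{j\}}(W)=\log\det W_1+\tr(pb)$, one obtains
\begin{equation}\label{Eq_W0}
|\Phi_{\{j\}}(W)-\log\det W_0|=\Big|\int_0^1\tr\big(p(b-b_s)\big)\,ds\Big|\le3\sqrt R\,w\ .
\end{equation}
It remains to study $\vartheta=\Im\log\det(W-K_j(x))-\Im\log\det W_0$.

\item[iii)] \textit{A determinant of size $2R$}:\\
From now on, $\Gamma_{kl}=\Gamma^0_{kl}$. Put
\[
e=\sum_i\overline{x_i}\,\Gamma_{i0},\quad f=\sum_ix_i\Gamma_{0i},\quad g=\Gamma_{00},\quad
q=\sum_{i,i'}\overline{x_i}x_{i'}\Gamma_{ii'}-b,\quad
\cT=\begin{pmatrix}e&q\\g&f\end{pmatrix}.
\]
The path $W^{(t)}=W_0-t^2VbV^*-tK_j(x)$, $t\in[0,1]$, stays in $\bH$ and ends at $W-K_j(x)$. With $U=\sum_ix_iU_i$, one has
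\[
W_0-W^{(t)}=(V,\,tU)\begin{pmatrix}t^2b&\Id_R\\ \Id_R&0\end{pmatrix}(V,\,tU)^*\ .
\]
Sylvester's identity, followed by subtracting $t^2b$ times the second block row from the first, gives
\[
\frac{\det W^{(t)}}{\det W_0}=\det\begin{pmatrix}\Id_R+te&t^2q\\g&\Id_R+tf\end{pmatrix}=\det(\Id_{2R}+t\cT)\ .
\]
Thus no eigenvalue $\lambda_1,\dots,\lambda_{2R}$ of $\cT$ lies in $(-\infty,-1]$, and $\vartheta=\sum_l\arg(1+\lambda_l)$ with principal values. In particular $|\vartheta|\le2\pi R$. With \eqref{Eq_W0} and $w\le\frac12$, this proves $|\Im h(W)|\le8R$.

\item[iv)] \textit{Two expansions}:\\
For all $\lambda\notin(-\infty,-1]$, one has
\[
|\arg(1+\lambda)-\Im\lambda|\le C|\lambda|^2\ ,\qquad
\big|\arg(1+\lambda)-\Im\big(\lambda-\tfrac12\lambda^2+\tfrac13\lambda^3\big)\big|\le C|\lambda|^4\ .
\]
For $|\lambda|\le\frac12$ this is Taylor's formula, and otherwise it follows from $|\arg|\le\pi$. Conjugating $\cT$ by $\diag(s\Id_R,\Id_R)$, applying Schur's inequality and optimizing over $s>0$ yields
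\[
\sum_l|\lambda_l|^2\le|e|^2+|f|^2+2|q||g|\ .
\]
Hence $(\sum_l|\lambda_l|^2)^2\le C\Xi$, where
\[
\Xi=|e|^4+|f|^4+w|q|_+^2+w|q|_-^2\ .
\]
Here $|g|_\pm^2\le3w$ was used. Since $|\tr m|^2\le R|m|_\pm^2$, the first expansion gives
\begin{equation}\label{Eq_Second}
\vartheta^2\le C\big(R|e|_+^2+R|f|_-^2+\Xi\big)\ .
\end{equation}
For the second expansion, compute
\[
\tr\cT^2=\tr(e^2+f^2+2qg)\ ,\qquad \tr\cT^3=\tr(e^3+f^3+3eqg+3qfg)\ .
\]
Passing to eigenvalues shows $|\tr e^2|\le|e|_+^2$ and $|\tr e^3|\le|e|_+|e|^2$. Also $|\tr(eqg)|\le|e|_+|q|_+|g|_+$. The terms containing $f$ are bounded in the same way with $|\cdot|_-$. Therefore
\begin{equation}\label{Eq_First}
\big|\vartheta-\Im\tr(e+f-qg)\big|\le C\big(|e|_+^2+|f|_-^2+\Xi\big)\ .
\end{equation}

\item[v)] \textit{Moments}:\\
By \ref{A1} and \eqref{Eq_Ward}, the means of $|e|_+^2$ and $|f|_-^2$ are at most $3w$, and those of $|e|_-^2$ and $|f|_+^2$ are at most $3R$. Each of these four quantities has the form $x^*Tx$ with $T\succeq0$. By \ref{A2}, such a form satisfies $\E[(x^*Tx)^2]\le2\mu(\tr T)^2$. Hence
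\[
\E[|e|^4]\le\E\big[|e|_+^2|e|_-^2\big]\le18\mu Rw\ ,
\]
and likewise for $f$. Applying \ref{A2} to each entry of $y^{\pm1/2}qy^{\mp1/2}$ and using \eqref{Eq_Ward} and \eqref{Eq_bs} gives $\E[|q|_\pm^2]\le3\mu R+9Rw$. Thus $\E[\Xi]\le C\mu Rw$.

Finally, $\E[e]=\E[f]=0$ and $|\E[\tr(qg)]|=|\tr((b_0-b)g)|\le6\sqrt R\,w$. Taking expectations in \eqref{Eq_Second} and \eqref{Eq_First} and using \eqref{Eq_W0} finishes the proof. \qed
\end{itemize}

\subsection{From a single column to the full model}
Put $L=3200R$, $G=G_J(Z)$, $b=\cU'(G)$, $y_b=\beta+\Im b$ and $p_j=V_j^*GV_j$.
\begin{itemize}
\item[i)] \textit{Weights}:\\
Let $y=\alpha+\sum_{j\in J}\Im p_j$ and $w_j=\tr(y^{-1}\Im p_j)$. Since $\Im(-G^{-1})\succeq V_jy_bV_j^*$, Lemma~\ref{Lemma_Ward}(a) gives $\Im p_j\preceq y_b^{-1}\preceq\alpha/L$. Hence
\begin{equation}\label{Eq_Weights}
\sum_{j\in J}w_j\le R\qquad\text{and}\qquad w_j\le\tr(\alpha^{-1}\beta^{-1})\ .
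\end{equation}

\item[ii)] \textit{An approximate critical point}:\\
Fix $j$, and put $J'=J\setminus\{j\}$, $a=\cV'_{J'}(G)$ and $W=Z+\cU(a)+\cV_{J'}(b)$. Then $y_a=\alpha+\Im a\succeq y/2$ and
\[
\Im W\succeq\cU(y_a)+\cV_{J'}(y_b)+V_j\beta V_j^*\ .
\]
Equation \eqref{Eq_MDE} reads $-G^{-1}=W+\cU(p_j)+V_jbV_j^*$. By uniqueness, $G=G_{\{j\}}(W)$, and so $\Phi_J(Z)=\Phi_{\{j\}}(W)+\tr(ab)$.

Let $\Psi$ be the function of Section~\ref{Section_Supporting} for the data $(J',\alpha,\beta,Z-K_j(\bm x_j))$, and let $\omega_0=(a,b)$. By \eqref{Eq_DPhi} and \eqref{Eq_DPsi},
\begin{equation}\label{Eq_Residual}
\Psi(\omega_0)=\Phi_J(Z)+h(W)\ ,\qquad D\Psi(\omega_0)[\xi]=Dh(W)\big[\cU(\xi^a)+\cV_{J'}(\xi^b)\big]\ .
\end{equation}

\item[iii)] \textit{The residual}:\\
Let $\|W'-W\|_W\le\frac12$. By Lemma~\ref{Lemma_Holo}(a),
\[
\tfrac12\beta+\Im\cU'(G_{\{j\}}(W'))\succeq\tfrac13y_b\succeq\tfrac L6(y_a/2)^{-1}\ .
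\]
So Proposition~\ref{Prop_Single} applies at $W'$ with the pair $(y_a/2,\beta/2)$, and its weight is at most $12w_j$.

Put $\rho=\|D\Psi(\omega_0)\|^*_{\omega_0}$. By Lemma~\ref{Lemma_Ward}(a), the direction in \eqref{Eq_Residual} has $\|\cdot\|_W$-norm at most $\|\xi\|_{\omega_0}$. Lemma~\ref{Lemma_Holo}(b) then gives $\rho\le32R=L/100$.

To bound the mean of $\rho^2$, take an orthogonal basis $O_1,\dots,O_{R^2}$ of $\C^{R\times R}$ consisting of unitary matrices. The products of powers of the cyclic shift with powers of $\diag(e^{2\pi\ii r/R})_{r\le R}$ form such a basis. By Parseval's identity,
\[
\rho^2=\frac1R\sum_{l=1}^{R^2}\Big(\big|Dh(W)[\cU(y_a^{1/2}O_ly_a^{1/2})]\big|^2+\big|Dh(W)[\cV_{J'}(y_b^{1/2}O_ly_b^{1/2})]\big|^2\Big)\ .
\]
All these directions are deterministic, with $\|\cdot\|_W$-norm at most one. Lemma~\ref{Lemma_Holo}(b) and Proposition~\ref{Prop_Single} thus give $\E[\rho^2]\le C\mu R^2w_j$.

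\item[iv)] \textit{Conclusion}:\\
By Theorem~\ref{Thm_Stab} and \eqref{Eq_Residual}, one has $|\Delta_j-\Im h(W)|\le5\rho^2/L$. The right-hand side is at most $2R$ and has mean at most $C\mu Rw_j$. With Proposition~\ref{Prop_Single}, this gives
\[
|\Delta_j|\le10R\ ,\qquad|\E[\Delta_j]|\le C\mu Rw_j\ ,\qquad\E[\Delta_j^2]\le C\mu R^2w_j\ .
\]
Averaging over $j$ and using \eqref{Eq_Weights} proves Theorem~\ref{Thm_Step}. \qed
\end{itemize}

\section{Proof of Theorem~\ref{Thm_Phase}}
The margin will be created by adding $\ii Y$ with $Y\succeq0$ to the spectral parameter. The next lemma measures the cost.

\begin{lemma}[Cost of regularization]\label{Lemma_Cost}
Fix $J$ and $Z\in\bH$. For $Y\succeq0$, put $F(Y)=\Phi_J(Z+\ii Y)$ and
\[
P(Y)=\Im F(Y)+\Re\tr\big(YG_J(Z+\ii Y)\big)\ ,\qquad Q(Y)=\Im\tr\big(YG_J(Z+\ii Y)\big)\ .
\]
\begin{itemize}
\item[a)] One has $|\Im\Phi_J(Z)-P(Y)|\le\frac\pi2Q(Y)$.
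\item[b)] If $Y\preceq Y'$, then $|P(Y')-P(Y)|+|Q(Y')-Q(Y)|\le5\Re\big(F(Y')-F(Y)\big)$. In particular, $\Re F$ is non-decreasing.
\end{itemize}
\end{lemma}

If $\cU(\Id_R)$ or $\cV(\Id_R)$ vanishes, then $\bm H=0$ and $\Phi=\log\det$, so there is nothing to prove. Otherwise, put
\[
L=19200R\ ,\qquad a_*=\frac{\eta}{4\|\cU(\Id_R)\|}\ ,\qquad b_*=\frac{\eta}{4\|\cV(\Id_R)\|}\ ,\qquad
\ell=\log\Big(2+\min\Big\{n,\frac n{a_*b_*}\Big\}\Big)\le5\ell_Z\ .
\]
For $\alpha\succeq a_*\Id_R$ and $\beta\succeq b_*\Id_R$, define $Y(\alpha,\beta)=\cU(\alpha-a_*\Id_R)+\cV(\beta-b_*\Id_R)\succeq0$. Then
\begin{equation}\label{Eq_Room2}
\Im\big(Z+\ii Y(\alpha,\beta)\big)\succ\cU(\alpha)+\cV(\beta)\ .
\end{equation}
Let $\pi$ be a uniform random permutation of $[n]$, independent of $\bm X$. For $0\le k\le n$, put
\[
J_k=\{\pi(k+1),\dots,\pi(n)\}\ ,\qquad \bm H_k=\sum_{l\le k}K_{\pi(l)}(\bm x_{\pi(l)})\ ,
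\]
and let $\mathcal F_k$ be generated by $\pi(l)$ and $\bm x_{\pi(l)}$ for $l\le k$. Write $F_k$, $P_k$ and $Q_k$ for the functions of Lemma~\ref{Lemma_Cost} with the data $(J_k,Z-\bm H_k)$. The quantity to be bounded is $\Im F_n(0)-\Im F_0(0)$.

\begin{itemize}
\item[i)] \textit{The initial regularization}:\\
Minimize
\[
\Re F_0(Y(\alpha,\beta))+\tr(\alpha\beta)-L\log\det\alpha-L\log\det\beta
\]
over $\alpha\succeq a_*\Id_R$ and $\beta\succeq b_*\Id_R$. The first term is at least $\Re F_0(0)$, and $2\tr(\alpha\beta)\ge b_*\tr\alpha+a_*\tr\beta$. So there is a minimizer $(\alpha_0,\beta)$. This $\beta$ is kept fixed from now on.

Put $Y_0=Y(\alpha_0,\beta)$ and $G=G_{[n]}(Z+\ii Y_0)$. The derivatives in positive semi-definite directions are non-negative. By \eqref{Eq_DPhi}, this means
\begin{equation}\label{Eq_KKT}
y_b\coloneqq\beta+\Im\cU'(G)\succeq L\alpha_0^{-1}\ ,\qquad y_a\coloneqq\alpha_0+\Im\cV'(G)\succeq L\beta^{-1}\ .
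\end{equation}
The derivative towards $(a_*\Id_R,b_*\Id_R)$ is non-negative as well, which gives
\begin{equation}\label{Eq_Q0}
Q_0(Y_0)\le\tr\big((\alpha_0-a_*\Id_R)y_b\big)+\tr\big((\beta-b_*\Id_R)y_a\big)\le2RL\ .
\end{equation}
Lemma~\ref{Lemma_Ward}(a) gives $\Im(V_j^*GV_j)\preceq y_b^{-1}\preceq\alpha_0/L$ for each $j$. By \eqref{Eq_KKT}, it follows that $L\beta^{-1}\preceq(1+n/L)\alpha_0$. Also $L\beta^{-1}\preceq L\alpha_0/(a_*b_*)$. Distinguishing the cases $L\le n$ and $L>n$, one finds
\begin{equation}\label{Eq_Range}
L\beta^{-1}\preceq e^\ell\alpha_0\ .
\end{equation}

\item[ii)] \textit{Maintaining the margin}:\\
Put $\psi(\alpha)=\tr(\alpha\beta)-L\log\det\alpha$. For $k\ge1$, let $\alpha_k$ minimize
\[
\Re F_k(Y(\alpha,\beta))+\psi(\alpha)\qquad\text{over }\alpha\succeq\alpha_{k-1}\ ,
\]
and put $Y_k=Y(\alpha_k,\beta)$. The minimizers form a non-empty compact set. Taking the lexicographically smallest one makes $\alpha_k$ measurable with respect to $\mathcal F_k$. As in \eqref{Eq_KKT}, every $k\ge0$ satisfies
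\begin{equation}\label{Eq_Margin}
\beta+\Im\cU'\big(G_{J_k}(Z_k)\big)\succeq L\alpha_k^{-1}\ ,\qquad\text{where } Z_k=Z+\ii Y_k-\bm H_k\ .
\end{equation}
By minimality, $\Re(F_k(Y_k)-F_k(Y_{k-1}))\le\psi(\alpha_{k-1})-\psi(\alpha_k)$, and these bounds telescope. Let $s_1,\dots,s_R\ge1$ be the eigenvalues of $\alpha_0^{-1/2}\alpha_n\alpha_0^{-1/2}$. By \eqref{Eq_Range},
\[
\psi(\alpha_0)-\psi(\alpha_n)\le L\sum_{r=1}^R\big(\log s_r-e^{-\ell}(s_r-1)\big)\le RL\ell\ .
\]
Lemma~\ref{Lemma_Cost}(b) therefore gives the deterministic bound
\begin{equation}\label{Eq_TotalCost}
\sum_{k=1}^n\Big(|P_k(Y_k)-P_k(Y_{k-1})|+|Q_k(Y_k)-Q_k(Y_{k-1})|\Big)\le5RL\ell\ .
\end{equation}

\item[iii)] \textit{The random increments}:\\
For $0\le k<n$, put $D_k^P=P_{k+1}(Y_k)-P_k(Y_k)$ and $D_k^Q=Q_{k+1}(Y_k)-Q_k(Y_k)$. With $j=\pi(k+1)$, let
\[
f_k(W)=\Phi_{J_{k+1}}\big(W-K_j(\bm x_j)\big)-\Phi_{J_k}(W)\ .
\]
By \eqref{Eq_DPhi}, one has $D_k^P=\Im f_k(Z_k)-\Re Df_k(Z_k)[Y_k]$ and $D_k^Q=-\Im Df_k(Z_k)[Y_k]$. Since $\|Y_k\|_{Z_k}\le1$, Lemma~\ref{Lemma_Holo}(b) expresses both through values of $\Im f_k$ at $\mathcal F_k$-measurable points $W$ with $\|W-Z_k\|_{Z_k}\le\frac12$.

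At such a point, \eqref{Eq_Room2}, \eqref{Eq_Margin} and Lemma~\ref{Lemma_Holo}(a) give the hypotheses of Theorem~\ref{Thm_Step} for the pair $(\alpha_k/2,\beta/2)$, because $L/6=3200R$. Given $\mathcal F_k$, the index $j$ is uniform on $J_k$, and given also $j$, the column $\bm x_j$ has its original law. So $D_k\in\{D_k^P,D_k^Q\}$ satisfies $|D_k|\le C_1R$ for a universal $C_1\ge1$, and
\[
\big|\E[D_k\mid\mathcal F_k]\big|+\frac{\E[D_k^2\mid\mathcal F_k]}R\le C\mu R^2\tau_k\ ,\qquad
\tau_k=\min\Big\{\frac1{n-k},\frac1{a_*b_*}\Big\}\ .
\]
Since $e^s\le1+s+s^2$ for $|s|\le1$, it follows that $\E[e^{\pm D_k/(C_1R)}\mid\mathcal F_k]\le\exp(C\mu R\tau_k)$. As $\sum_k\tau_k\le C\ell$, iterating this bound yields
\begin{equation}\label{Eq_MGF}
\E\Big[\exp\Big(\frac{|\sum_kD_k|}{C_1R}\Big)\Big]\le2\exp(C\mu R\ell)\ .
\end{equation}

\item[iv)] \textit{Removing the regularization}:\\
By Lemma~\ref{Lemma_Cost}(a), applied at $k=0$ and $k=n$,
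\[
|\Im F_n(0)-\Im F_0(0)|\le|P_n(Y_n)-P_0(Y_0)|+\tfrac\pi2|Q_n(Y_n)-Q_0(Y_0)|+\pi Q_0(Y_0)\ .
\]
By \eqref{Eq_Q0} and \eqref{Eq_TotalCost}, the right-hand side is at most $|\sum_kD_k^P|+\frac\pi2|\sum_kD_k^Q|+CR^2\ell$. The Cauchy--Schwarz inequality and \eqref{Eq_MGF} now prove the theorem with $\exp(C\mu R\ell_Z)$ on the right-hand side. Jensen's inequality moves this constant into $\cC$. \qed
\end{itemize}

\section{Proof of Theorem~\ref{Thm_DetEquiv}}\label{Section_DetEquiv}
In Definition~\ref{Def_Herm}, take $N=d+n$. Let the $r$-th columns of $U_i$ and $V_j$ be $(A_re_i,0)$ and $n^{-1/2}(0,B_r^*e_j)$, where $e_i$ and $e_j$ are standard unit vectors. Then
\begin{equation}\label{Eq_Lin}
\bm H=\frac1{\sqrt n}\begin{pmatrix}0&\bm Y\\\bm Y^*&0\end{pmatrix}\ ,\qquad n\|\cU(\Id_R)\|\,\|\cV(\Id_R)\|=\sigma^4\ .
\end{equation}
For $\zeta=\sqrt z$, the diagonal blocks of $(\bm H-\zeta\Id_N)^{-1}$ are $\zeta\bm R(z)$ and $\zeta\tilde{\bm R}(z)$.
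\begin{itemize}
\item[i)] \textit{Proof of (a)}:\\
For $Z=\zeta\Id_N$, the right-hand side of \eqref{Eq_MDE} is block diagonal, so the solution is too. Writing it as $G(\zeta)=\zeta\diag(\Pi,\tilde\Pi)$ turns \eqref{Eq_MDE} into \eqref{Eq_Dual}. Existence and uniqueness carry over.

\item[ii)] \textit{Proof of (b) and (c)}:\\
The function $G(\zeta)$ is holomorphic on $\C^+$, with $\Im G\succ0$ and $\ii\eta\,G(\ii\eta)\to-\Id_N$ as $\eta\to\infty$. Hence $G(\zeta)=\int(x-\zeta)^{-1}d\Omega(x)$ for a positive semi-definite matrix-valued measure $\Omega$ of total mass $\Id_N$. Uniqueness gives $G(-\overline\zeta)=-G(\zeta)^*$, so $\Omega$ is symmetric and
\[
\diag\big(\Pi(z),\tilde\Pi(z)\big)=\int\frac{d\Omega(x)}{x^2-z}\ .
\]
This proves (b), and it shows $\Im\Pi\succ0$ and $\Im\tilde\Pi\succ0$. If the two Gram matrices are non-singular, it follows that $\Im\delta^{(A)}\succ0$ and $\Im\delta^{(B)}\succ0$. Together with \eqref{Eq_Dual}, these are the properties that define $\delta^{(A)}$ and $\delta^{(B)}$ in \cite{Dei}. Moreover, \eqref{Eq_Dual} gives
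\begin{equation}\label{Eq_TraceId}
d+z\tr\Pi=-nz\sum_{r,s}\delta^{(A)}_{r,s}\delta^{(B)}_{r,s}=n+z\tr\tilde\Pi\ .
\end{equation}
The second equality is the definition of $\ul\nu$ in \cite{Dei}. This proves (c). \qed
\end{itemize}

\section{Proofs of the main results}
In this section, $U_i$ and $V_j$ are as in Section~\ref{Section_DetEquiv}, and $f(Z)=\log\det(Z-\bm H)-\Phi(Z)$.

\subsection{Proof of Theorem~\ref{Thm_Local}}
\begin{itemize}
\item[i)] \textit{Fixed $z$}:\\
Put $\varphi(z)=\tr(M(\bm R(z)-\Pi(z)))$, $\zeta=\sqrt z$ and $T=\Im(\zeta)\diag(M,0)$. By \eqref{Eq_DPhi},
\[
Df(\zeta\Id_N)[T]=-\zeta\Im(\zeta)\,\varphi(z)\ .
\]
One has $|\zeta|\Im(\zeta)\ge\Im(z)/2$. Lemma~\ref{Lemma_Holo}(b) thus bounds $\Im(z)|\varphi(z)|$ by eight times the average of $|\Im f(Z_\theta)|$, where $Z_\theta=\zeta\Id_N+\frac12e^{\ii\theta}T$. Since $\Im(\zeta)^2\ge\Im(z)^2/(4|z|)$, one has $\ell_{Z_\theta}\le C\ell(z)$ by \eqref{Eq_Lin}. Theorem~\ref{Thm_Phase} and Jensen's inequality give a universal $C_2$ with
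\begin{equation}\label{Eq_LocalMGF}
\E\big[\exp\big(\chi(z)-\mu R\ell(z)\big)\big]\le1\ ,\qquad\chi(z)\coloneqq\frac{\Im(z)|\varphi(z)|}{C_2R}\ .
\end{equation}
The same argument applies to $\tilde M$. Markov's inequality and a union bound prove (a).

\item[ii)] \textit{Uniformity in $z$}:\\
Let $z\in\bD(\eta,\kappa)$. The disc of radius $\Im(z)/2$ around $z$ lies in $\bD(\eta/2,2\kappa)$, and its points $z'$ satisfy $\Im(z')\ge\Im(z)/2$ and $\ell(z')\le4\ell(z)$. The mean value property of $\varphi$ and Jensen's inequality give
\[
\exp\big(\tfrac12\chi(z)-4\mu R\ell(z)\big)\le\frac4{\pi\eta^2}\int_{\bD(\eta/2,2\kappa)}\exp\big(\chi(z')-\mu R\ell(z')\big)\,d^2z'\ .
\]
The right-hand side does not depend on $z$, and by \eqref{Eq_LocalMGF} its mean is at most $8\kappa^2/\eta^2$. Markov's inequality gives the uniform bound for one test-matrix.

Apply this to $M$, to $\tilde M$ and to the $2R^2$ matrices $A_rA_s^*$ and $B_s^*B_r$, suitably normalized. The union bound adds $\log(2R^2+2)$ to $t$, which is absorbed by the term $\mu R^2\ell(z)$. The entries of $\hat\delta^{(A)}-\delta^{(A)}$ are then at most $C\varepsilon_{t'}(z)\|A_r\|\|A_s\|$. Taking the Frobenius norm gives the bound on $\hat\delta^{(A)}$, and the one on $\hat\delta^{(B)}$ follows in the same way. \qed
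\end{itemize}

\subsection{Proof of Theorem~\ref{Thm_Kol}}
One has $\Im\Phi(\zeta\Id_N)=\int\arg(\zeta-x)\,d\tr\Omega(x)$. Indeed, both sides have the same gradient by \eqref{Eq_DPhi}, and both tend to $N\pi/2$ as $\zeta\to\ii\infty$ along the imaginary axis. By \eqref{Eq_TraceId}, the traces of the two diagonal blocks of $\Omega$ agree outside of $0$. So $\tr\Omega((E,\infty))=n\ul\nu((E^2,\infty))$ for $E>0$. Likewise, $\bm H$ has $n\hat{\ul\nu}((E^2,\infty))$ eigenvalues above $E$.

All but countably many $E>0$ are not atoms of $\tr\Omega$ and are almost surely not eigenvalues of $\bm H$. For these,
\[
\lim_{\eta\searrow0}\frac1\pi\Im f\big((E+\ii\eta)\Id_N\big)=n(\hat{\ul\nu}-\ul\nu)\big((E^2,\infty)\big)\qquad\text{almost surely.}
\]
Theorem~\ref{Thm_Phase} and Fatou's lemma yield
\[
\E\Big[\exp\Big(\frac{n|(\hat{\ul\nu}-\ul\nu)(I)|}{\cC R}\Big)\Big]\le\exp\big(\mu R\log(2+n)\big)
\]
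for $I=(E^2,\infty)$. Taking one-sided limits extends this to all $I=(x,\infty)$ and $I=[x,\infty)$ with $x\ge0$; for $I=[0,\infty)$ it is trivial.

Let $x_k$ be the $\frac kn$-quantile of $\ul\nu$ for $1\le k<n$. By monotonicity, $d_K(\hat{\ul\nu},\ul\nu)$ is at most $\frac1n$ plus the maximum of $|(\hat{\ul\nu}-\ul\nu)(I)|$ over the half-lines $(x_k,\infty)$ and $[x_k,\infty)$. Markov's inequality and a union bound over these fewer than $2n$ sets finish the proof. \qed

\subsection{Proof of Proposition~\ref{Prop_Sharp}}
\begin{itemize}
\item[i)] \textit{Proof of (a)}:\\
Let $\bm X_1$ and $\bm X_2$ be the upper and lower halves of the top left $(2k\times2k)$-block of $\bm X$. Let $\bm Y$ be the $(4k^2\times4k^2)$-matrix
\[
\sqrt{\frac n{2k}}\begin{pmatrix}\bm X_1\otimes\Id_{2k}\\ \Id_{2k}\otimes\bm X_2\end{pmatrix},
\]
padded with zeros to size $n\times n$. One has $\bm X_1\otimes\Id_{2k}=\sum_{r\le2k}(\Id_k\otimes e_r)\bm X_1(\Id_{2k}\otimes e_r)^*$, and similarly for the lower block. So $\bm Y$ has the form \eqref{Eq_Model} with $R=4k$.

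Under \ref{A1}, the two sums in \eqref{Eq_Dual} equal $\frac1n\E[\bm Y\tilde\Pi\bm Y^*]$ and $\frac1n\E[\bm Y^*\Pi\bm Y]$. Here $\frac1n\E[\bm Y\bm Y^*]=\frac1n\E[\bm Y^*\bm Y]$ is the projection $\mathsf P$ onto the first $4k^2$ coordinates. Let $s(z)=-1/(z(1+s(z)))$ be the Stieltjes transform of the Marchenko--Pastur law with ratio one, which has no atom. Then $\Pi=\tilde\Pi=s(z)\mathsf P-z^{-1}(\Id_n-\mathsf P)$ is the solution of \eqref{Eq_Dual}. Hence $n\ul\nu(\{0\})=n-4k^2$.

The kernel of $\bm Y$ contains the $n-4k^2$ padded coordinates and also $\ker\bm X_1\otimes\ker\bm X_2$, whose dimension is at least $k^2$. Thus $\hat{\ul\nu}(\{0\})-\ul\nu(\{0\})\ge k^2/n=R^2/(16n)$, which implies both claims.

\item[ii)] \textit{Proof of (b)}:\\
Put $m=\lfloor n^\gamma\rfloor$ and take $m$ disjoint diagonal blocks of $\bm X$ of side $\lfloor n/m\rfloor$. The probability that one of them has no entry of modulus above $4\sqrt n$ is at most $m\exp(-c'n^{2-2\gamma-p/2})$ for some $c'>0$ and large $n$. This tends to zero. Outside of this event, choose one such entry in each block, using only the diagonal blocks.

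The rows and columns of the chosen entries span an $(m\times m)$-submatrix. Its off-diagonal part has squared Frobenius norm of conditional mean at most $m^2=o(n)$. With probability tending to one, all singular values of this submatrix are therefore at least $3\sqrt n$. By interlacing, $\tilde{\bm S}$ then has at least $m$ eigenvalues in $[9,\infty)$, whereas $\ul\nu$ is supported on $[0,4]$. \qed
\end{itemize}

\section{Proofs of Lemmas}\label{Section_Lemmas}

\subsection{Proof of Lemma~\ref{Lemma_Ward}}
The matrix $\Gamma=-W^{-1}$ satisfies $\Im\Gamma=\Gamma^*\Im(W)\Gamma=\Gamma\Im(W)\Gamma^*$. Hence
\[
\sum_k\Gamma_{kl}^*y_k\Gamma_{kl}\preceq\Im\Gamma_{ll}\qquad\text{and}\qquad\sum_l\Gamma_{kl}y_l\Gamma_{kl}^*\preceq\Im\Gamma_{kk}\ ,
\]
which gives (b). The matrix $c=y_k^{1/2}\Gamma_{kk}y_k^{1/2}$ satisfies $c^*c\preceq\Im c$, so $\|c\|\le1$. Finally, the block row $\mathsf E=((\Im W)^{-1/2}E_ky_k^{1/2})_k$ is a contraction, and the last norm in (a) is that of $\mathsf E\diag(y_k^{-1/2}\xi_ky_k^{-1/2})_k\mathsf E^*$. \qed

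\subsection{Proof of Lemma~\ref{Lemma_Balance}}
The substitution preserves $U_iV_j^*$, $\cU(a)$, $\cV_J(b)$ and $\tr(ab)$. The matrices $\cV_J'(T)$ and $y_b^{-1}$ transform like $a$, while $\cU'(T)$, $y_a^{-1}$ and $\alpha^{-1}$ transform like $b$. This gives the invariances. For the last claim, write $y_a^{1/2}y_by_a^{1/2}=OD^2O^*$ with $O$ unitary and $D$ positive diagonal. Then $c=y_a^{1/2}OD^{-1/2}$ satisfies $c^{-1}y_ac^{-*}=c^*y_bc=D$. \qed

\subsection{Proof of Lemma~\ref{Lemma_Hess}}
By Lemma~\ref{Lemma_Balance}, assume $y_a=y_b=y=\diag(y_1,\dots,y_R)$. Put $\gamma^a_r=y_r+\epsilon/y_r$ and $\gamma^b_r=y_r-L'/y_r$. Since $\Im\cV_J'(\Gamma)\succeq0$, these numbers are non-negative. By lowering $L'$ slightly and passing to the limit, they may be taken positive.

Let $(E_k)$ list the $U_i$ and the $V_j$ with $j\in J$, and put $\xi_k=\xi^a$ or $\xi_k=\xi^b$ accordingly. Then
\[
D^2\Psi(\omega)[\xi,\chi]=\tr(\xi^a\chi^b+\chi^a\xi^b)-\mathcal Q(\xi,\chi)\ ,\qquad
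\mathcal Q(\xi,\chi)=\sum_{k,l}\tr(\Gamma_{kl}\xi_l\Gamma_{lk}\chi_k)\ .
\]
Each summand is bounded by $|\Gamma_{kl}\xi_l|_+|\Gamma_{lk}\chi_k|_+$ and also by $|\xi_l\Gamma_{lk}|_-|\chi_k\Gamma_{kl}|_-$. Lemma~\ref{Lemma_Ward}(b) gives
\[
\sum_{k,l}|\Gamma_{kl}\xi_l|_+^2\le\sum_{c\in\{a,b\}}\sum_{r,s}\frac{\gamma^c_r}{y_s}|\xi^c_{r,s}|^2\ ,\qquad
\sum_{k,l}|\xi_l\Gamma_{lk}|_-^2\le\sum_{c\in\{a,b\}}\sum_{r,s}\frac{\gamma^c_s}{y_r}|\xi^c_{r,s}|^2\ .
\]
Let $\mathsf Q$ be the matrix of the bilinear form $\mathcal Q$ in the coordinates $\xi^c_{r,s}$. Let $D_+$ and $D_-$ be the diagonal matrices with entries $(\gamma^c_r/y_s)^{1/2}$ and $(\gamma^c_s/y_r)^{1/2}$. The Cauchy--Schwarz inequality shows $\|D_\pm^{-1}\mathsf QD_\pm^{-1}\|\le1$.

These two bounds are now interpolated. Put $\mathsf C=(D_+D_-)^{-1/2}\mathsf Q(D_+D_-)^{-1/2}$ and $\mathsf D=(D_-D_+^{-1})^{1/2}$. Both $\mathsf{DCD}$ and $\mathsf D^{-1}\mathsf C\mathsf D^{-1}$ are contractions, and $\mathsf C^*\mathsf C$ is similar to $(\mathsf{DCD})^*(\mathsf D^{-1}\mathsf C\mathsf D^{-1})$. Hence $\|\mathsf C\|\le1$, and therefore
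\[
|\mathcal Q(\xi,\chi)|\le\frac12\sum_{c,r,s}\theta^c_{r,s}\big(|\xi^c_{r,s}|^2+|\chi^c_{r,s}|^2\big)\ ,\qquad
\theta^c_{r,s}=\Big(\frac{\gamma_r^c\gamma_s^c}{y_ry_s}\Big)^{1/2}.
\]
The inequality of arithmetic and geometric means gives
\[
\theta^a_{r,s}+\theta^b_{r,s}\le2-\frac{L'-\epsilon}2\big(y_r^{-2}+y_s^{-2}\big)\le2-\frac{L'-\epsilon}{y_ry_s}\ .
\]
Choose $\chi=((\xi^b)^*,(\xi^a)^*)$. Then $\|\chi\|_\omega=\|\xi\|_\omega$ and $\tr(\xi^a\chi^b+\chi^a\xi^b)=|\xi^a|^2+|\xi^b|^2$, while
\[
|\mathcal Q(\xi,\chi)|\le|\xi^a|^2+|\xi^b|^2-\tfrac12(L'-\epsilon)\|\xi\|_\omega^2\ .
\]
Thus $|D^2\Psi(\omega)[\xi,\chi]|\ge\frac12(L'-\epsilon)\|\xi\|_\omega\|\chi\|_\omega$. \qed

\subsection{Proof of Lemma~\ref{Lemma_Holo}}
The first claim follows from the definition of $\|\cdot\|_W$. It shows that $W+\zeta T\in\bH$ for $|\zeta|<1$. Part (a) consists of Harnack's and Carath\'eodory's inequalities for the functions $\zeta\mapsto v^*F(W+\zeta T)v$ on the unit disc. Part (b) follows by inserting the power series of $\zeta\mapsto f(W+\zeta T)$ into the integral. \qed

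\subsection{Proof of Lemma~\ref{Lemma_Cost}}
For (a), put $g(\zeta)=\tr(YG_J(Z+\zeta Y))$. This function is holomorphic on $\C^+$ with $\Im g\ge0$. Its Nevanlinna measure $\nu$ satisfies $\int(1+x^2)^{-1}d\nu(x)\le\Im g(\ii)=Q(Y)$ and
\[
\Re\big(g(\ii s)-g(\ii)\big)=\int\frac{x(1-s^2)}{(x^2+s^2)(1+x^2)}\,d\nu(x)\ .
\]
By \eqref{Eq_DPhi}, one has $\Im\Phi_J(Z)-P(Y)=\int_0^1\Re(g(\ii s)-g(\ii))\,ds$. The claim follows from $\int_0^1|x|(x^2+s^2)^{-1}ds\le\pi/2$.

For (b), put $T=Y'-Y$, $Y_s=Y+sT$, $Z_s=Z+\ii Y_s$ and $g(W)=\tr(TG_J(W))$. Then $\frac d{ds}F(Y_s)=-\ii g(Z_s)$, so $\frac d{ds}\Re F(Y_s)=\Im g(Z_s)\ge0$. By \eqref{Eq_DPhi} and the symmetry of $D^2\Phi_J$,
\[
\frac d{ds}\tr\big(Y_sG_J(Z_s)\big)=g(Z_s)+Dg(Z_s)[\ii Y_s]\ .
\]
Since $\|Y_s\|_{Z_s}\le1$, Lemma~\ref{Lemma_Holo}(a) bounds the last term by $2\Im g(Z_s)$. In $\frac d{ds}P(Y_s)$, the terms $\pm\Re g(Z_s)$ cancel. Hence $|\frac d{ds}P(Y_s)|\le2\Im g(Z_s)$ and $|\frac d{ds}Q(Y_s)|\le3\Im g(Z_s)$. Integrating over $s\in[0,1]$ finishes the proof. \qed

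\section*{List of symbols}
\begin{tabular}{ll}
$\Pi,\tilde\Pi,\delta^{(A)},\delta^{(B)},\ul\nu$ & deterministic equivalents (Theorem~\ref{Thm_DetEquiv})\\
$\mu$ & bound on the variance of quadratic forms (see \ref{A2})\\
$\ell(z),\ \varepsilon_t(z)$ & logarithmic factor and error of the local law\\
$\bm H,K_j,\cU,\cU',\cV_J,\cV_J'$ & Hermitian model and its self-energy (Definition~\ref{Def_Herm})\\
$\bH,\ \|\cdot\|_W$ & matrix upper half-plane and its local norm (Definition~\ref{Def_Herm})\\
$G_J,\ \Phi_J$ & solution of \eqref{Eq_MDE} and its log-determinant\\
$\Psi,\ \|\cdot\|_\omega$ & function with critical value $\Phi_J$, and its local norm\\
$\alpha,\beta,L$ & regularization parameters and size of the margin\\
$|\cdot|_\pm$ & Frobenius norms after conjugation by $y^{\pm1/2}$
\end{tabular}

\end{document}
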